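# Near-Perfect Phylogenies with Linear Excess

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the most parsimonious phylogeny for $n$ species and $d$ binary characters has cost $d+q$. Awasthi, Blum, Morgenstern and Sheffet gave a randomized polynomial-time algorithm that finds a tree of cost $d+O(q^2)$. They asked whether $d+O(q)$ is achievable, and whether an additive approximation exists for non-binary alphabets. We answer both questions positively, with deterministic algorithms. For binary data, one minimum spanning tree computation gives cost $d+4q$, and local search gives $d+(17/6+\varepsilon)q$. For every fixed number of states, we find in polynomial time a tree within $O(q)$ of the perfect-phylogeny lower bound. Linear dependence on $q$ is optimal unless P = NP.

## 1. Introduction

Let $C\subseteq\Sigma^d$ be a set of $n\ge2$ *terminals*. The coordinates are called *characters* and their values *states*. A *phylogeny* is a tree whose vertices are labelled by strings in $\Sigma^d$ so that every terminal occurs as a label. Its *cost* is the sum over its edges of the Hamming distance, written $\operatorname{dist}$. Labels may repeat: merging equal labels and taking a spanning tree gives an ordinary Steiner tree of no greater cost.

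A character $c$ that takes $r_c$ states on $C$ changes on at least $r_c-1$ edges. So every phylogeny costs at least
$$d_0=\sum_c (r_c-1).$$
The *excess* of a phylogeny is its cost minus $d_0$, and $q$ denotes the minimum excess. We discard constant characters, so $d_0=d$ for binary data.

### Previous results

- For binary data, Awasthi, Blum, Morgenstern and Sheffet [3] obtain excess $O(q^2)$ in randomized polynomial time. To our knowledge this is the best previous bound depending only on $q$. It is also the bound listed in the later work [11] on the directed variant.
- The Steiner tree algorithm of Byrka, Grandoni, Rothvoß and Sanità [7], implemented as in Alon et al. [2], gives cost $(\ln4+\varepsilon)(d_0+q)$. Its excess guarantee grows linearly with $d_0$.
- The binary problem can be solved exactly in time $21^q\operatorname{poly}(n,d)$ [4].
- With at most $r$ states per character, the case $q=0$ is polynomial for fixed $r$ [1]. The exact algorithm of [8] is polynomial when both $r$ and $q$ are fixed. For $r\ge3$ and unrestricted $q$, we know of no previous polynomial-time algorithm whose excess is bounded by any function of $q$ and $r$.

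### New results

**Theorem 1.** For binary data, there are deterministic algorithms that find a phylogeny of cost at most

- **(a)** $d+4q$, in time $O(n^2d)$;
- **(b)** $d+(17/6+\varepsilon)q$, in polynomial time for every fixed $\varepsilon>0$.

**Theorem 2.** Fix $r\ge2$. If every character takes at most $r$ states, a deterministic polynomial-time algorithm finds a phylogeny of cost at most $d_0+O(r^9 4^r)\,q$.

None of the algorithms needs to know $q$. They give a $(1+o(1))$-approximation whenever $q=o(d)$, for every fixed alphabet, whereas [3] requires binary data and $q=o(\sqrt d)$. Theorem 1(b) also improves on the bound $(\ln 4)(d+q)$ for all $q\le d/4$.

Known hardness results show that only the constants in these excess bounds can be improved. Steiner tree in the hypercube is APX-hard [13] (see also [9]). Since $d+(1+\eta)q\le(1+\eta)(d+q)$, achieving excess $(1+\eta)q$ is NP-hard for some $\eta>0$.

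This remains true when $q\le d^\gamma$, for any fixed $\gamma>0$. Append $m$ zero coordinates to every terminal, and add a copy of one terminal with ones in these coordinates. This raises both $d$ and the optimum by $m$, and deleting the new coordinates from a solution does not increase its excess.

Finally, $r$ cannot be unrestricted in Theorem 2 unless P = NP, because deciding whether $q=0$ is then NP-hard [5].

Throughout, $T^*$ is an optimal phylogeny. By adding zero-length edges and removing redundant vertices, we assume that its leaves are exactly the terminals and that all other vertices have degree three.

## 2. Binary characters

Order the terminals arbitrarily as $t_1,\dots,t_n$, and complement characters so that $t_1=0^d$. Write the terminals as the rows of a matrix, and **change the first 1 in each column to 0**. Call the resulting rows $t'_1,\dots,t'_n$. Let
$$V=\{t_1,\dots,t_n,\ t'_3,\dots,t'_n\},$$
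where coinciding points are kept as separate elements.

The algorithm for Theorem 1(a) returns a minimum spanning tree of $V$. It works because the $n-2$ added points are close, in total, to the $n-2$ internal vertices of $T^*$.

**Lemma 3.** The internal vertices of $T^*$ can be listed as $p_3,\dots,p_n$ so that
$$\sum_{i=3}^n\operatorname{dist}(p_i,t'_i)\le q.$$

*Proof.* Let $T_i$ be the subtree of $T^*$ spanned by $t_1,\dots,t_i$. For $i\ge3$, let $Q_i$ be the path from $t_i$ to $T_{i-1}$, and let $p_i$ be its end in $T_{i-1}$. Then $p_3,\dots,p_i$ are exactly the vertices of degree three in $T_i$. The paths $Q_{i+1},\dots,Q_n$ partition the edges outside $T_i$.

Fix a character $c$ that changes $k_c$ times in $T^*$. Call $i\ge 3$ a *mismatch* if $p_i$ and $t'_i$ differ in $c$. Since $\sum_c(k_c-1)=q$, it suffices to show that there are at most $k_c-1$ mismatches. Let $t_j$ be the first terminal with state 1.

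For $i>j$, the points $t_i$ and $t'_i$ agree in $c$. A mismatch at $i$ therefore forces a change on $Q_i$.

For $i\le j$, the point $t'_i$ has state 0. The mismatches in this range thus correspond to the degree-three vertices of $T_j$ with state 1. Consider a connected component $A$ of the state-1 vertices of $T_j$, and suppose it contains $b$ vertices of degree three. The number of edges of $T_j$ leaving $A$ is
$$2+\sum_{v\in A}(\deg_{T_j}v-2).$$
The only leaf of $T_j$ with state 1 is $t_j$, so this number is at least $b+1$. There is at least one such component. Hence the number of changes in $T_j$ exceeds the number of mismatches $i\le j$. Adding the two ranges proves the claim. ∎

**Proof of Theorem 1(a).** Relabel each $p_i$ by $t'_i$. This turns $T^*$ into a spanning tree of $V$. Each $p_i$ has degree three, so by Lemma 3 the cost increases by at most $3q$. A minimum spanning tree of $V$ therefore costs at most $d+4q$, and it can be computed in time $O(n^2d)$. ∎

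**Proof of Theorem 1(b).** We run the local search of Traub and Zenklusen [12] on $V$. Its witness sets and harmonic potential go back to [7, 10]. We give the full argument because the error must be proportional to $q$.

Put $m=\lceil2/\varepsilon\rceil$, $k=2^m$ and $H_j=1+\frac12+\dots+\frac1j$.

*States.* We maintain a spanning tree $\tau$ of $V$ and a multiset of *segments*. A segment $s$ joins two points of the cube, has Hamming length $|s|$, and has a nonempty *witness set* $W_s$ of edges of $\tau$. We require that, for each $e\in\tau$, the segments with $e\in W_s$ connect the ends of $e$. The segments therefore connect $V$. Define
$$\Phi=\sum_s H_{|W_s|}\,|s|,\qquad w(e)=\sum_{s:\,e\in W_s}\frac{|s|}{|W_s|}.$$
Then $w(\tau)$ is the total length of the segments. Initially $\tau$ is any spanning tree, and each of its edges is a segment witnessed by itself.

*Moves.* A *piece* $K$ is a tree on at most $k$ elements of $V$, with a position $z_v\in\{0,1\}^d$ for each of its vertices. It supplies two kinds of segments:

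- for each edge $uv$ of $K$, the segment $z_uz_v$, witnessed by $uv$;
- for each vertex $v$ of $K$, the segment $vz_v$, witnessed by all edges of $K$ at $v$.

Their potential is
$$\Phi(K)=\sum_{uv\in K}\operatorname{dist}(z_u,z_v)+\sum_{v\in K}H_{\deg_K v}\operatorname{dist}(v,z_v).$$

Treat the edges of $K$ as new edges. Let $\operatorname{drop}(K)$ be the maximum of $w(D)$ over all $D\subseteq\tau$ such that $(\tau\setminus D)\cup K$ is a spanning tree. If $\operatorname{drop}(K)>\Phi(K)$, we make this exchange. That is, we delete $D$ from $\tau$ and from all witness sets, discard segments with no remaining witness, and add $K$ with its segments. This preserves the requirement on states. Since $H_j-H_{j-i}\ge i/j$, the deletions lower $\Phi$ by at least $w(D)$. So the move strictly lowers $\Phi$.

There are $n^{O(k)}$ trees to try. For each, $\operatorname{drop}(K)$ is a minimum spanning tree computation, and the positions minimizing $\Phi(K)$ are found one coordinate at a time. The potential is a nonnegative multiple of $1/k!$ and starts at most $2nd$. Thus in polynomial time we reach a state with $\operatorname{drop}(K)\le\Phi(K)$ for every piece.

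*The final state.* Let $\mathcal K$ be any family of pieces whose trees together connect $V$. Let $N_\theta$ be the number of components of the forest $(V,\{e\in\tau:w(e)\le\theta\})$, and let $N_\theta(K)$ be the number that meet $K$. Kruskal's algorithm gives
$$w(\tau)=\int_0^\infty(N_\theta-1)\,d\theta,\qquad \operatorname{drop}(K)=\int_0^\infty(N_\theta(K)-1)\,d\theta.$$
Connectivity implies $\sum_{K\in\mathcal K}(N_\theta(K)-1)\ge N_\theta-1$. Hence $w(\tau)\le\sum_{K\in\mathcal K}\Phi(K)$.

Identify $V$ with the vertices of $T^*$ by Lemma 3, and root $T^*$ at $t_1$. We cut it at periodic levels, as in [6]. For some residue modulo $m$, the internal vertices whose depths have that residue contribute at most $q/m$ to the sum in Lemma 3. Split each of them into three copies, one for each incident edge. This divides $T^*$ into trees with at most $2^m$ vertices, which become pieces when we use the labels of $T^*$ as positions.

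In the total potential of these pieces, each edge of $T^*$ is counted once. The term $\operatorname{dist}(p_i,t'_i)$ has coefficient $3$ if $p_i$ was split, and $H_3=11/6$ otherwise. Therefore
$$w(\tau)\le d+q+\frac{11}{6}q+\frac{7q}{6m}\le d+\Big(\frac{17}{6}+\varepsilon\Big)q.\qquad∎$$

## 3. The algorithm for $r$ states

We use dynamic programming over sets of terminals defined by a single character, as in [1]. We label internal vertices by representative terminals, as in lifted tree alignments [14].

The main difficulty is a set that must be divided into many parts at once, since its partitions cannot be enumerated. There we guess a few terminals and estimate the label of the branching point by majority. This label defines a family of partitions over which we can optimize.

From now on, set
$$k=r^2,\qquad \beta=r^2 2^{r+1},\qquad \lambda=2r(1+\beta).$$

### 3.1 Convexity and links

A *class* of a character $c$ is a nonempty set of the form $\{t\in C:t_c=s\}$. A nonempty set of terminals is *admissible* if it is a singleton or a union of classes of one character. There are at most $n+2^rd$ admissible sets, and $C$ is one of them.

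A character $c$ is *convex* on a phylogeny if it changes exactly $r_c-1$ times. In that case, if two vertices have the same state, so does the whole path between them. A set of characters is *compatible* if all of them are convex on some one phylogeny. For at most $r$ characters there are at most $r^r$ distinct rows, so compatibility can be tested by exhaustive search.

The algorithm first finds a maximal family of pairwise disjoint incompatible sets, each of at most $r$ characters. Let $B$ be their union. **Every set of at most $r$ characters outside $B$ is then compatible.**

For the analysis, let $F$ be the set of characters outside $B$ that are convex on $T^*$. Let $x$ be the total number of changes in $T^*$ of characters outside $F$. At most $q$ characters are nonconvex on $T^*$, and each incompatible set contains one. Hence
$$|B|\le d-|F|\le rq,\qquad x\le(r-1)rq+q\le r^2q. \tag{1}$$

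Let $\Delta$ be a set of characters and $y$ a string. Two distinct terminals are *$(\Delta,y)$-linked* if, in some $c\in\Delta$, they share a state other than $y_c$. The *$(\Delta,y)$-components* of $L\subseteq C$ are the components of the graph of links on $L$.

**Lemma 4.** Let all characters of $\Delta$ be convex on a rooted phylogeny, and let the label of a vertex $u$ agree with $y$ on $\Delta$. Let $U$ be a set of at least two terminals at or below $u$ that is connected by $(\Delta,y)$-links. Let $v$ be their lowest common ancestor. Then for some $c\in\Delta$, the state $y_c$ occurs neither at nor below $v$.

*Proof.* Since $U$ is connected, the tree path between the ends of some link contains $v$. If $c$ is the character of this link, convexity gives $v$ a state other than $y_c$. The path from $u$ to any vertex below $v$ contains $v$, so no such vertex has state $y_c$. ∎

### 3.2 Hierarchies and prices

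A *hierarchy* on a set of terminals is a rooted tree of subsets, called *nodes*. The root is the whole set, the leaves are singletons, and every other node is partitioned into at least two children. Each node $Z$ has a *representative* $a_Z\in Z$.

Let $\mathcal P$ be a partition of $Z$. A class *crosses* $\mathcal P$ if it meets at least two sets in $\mathcal P\cup\{C\setminus Z\}$. Define:

- $S(\mathcal P)$, the set of characters with at least two classes crossing $\mathcal P$;
- $N(Z)$, the set of characters with at least two classes that each meet both $Z$ and $C\setminus Z$.

Write $\operatorname{mst}_S(A)$ for the minimum spanning tree cost of $A$ when only the characters in $S$ are counted. The *price* of a node $Z$ with children $\mathcal P$ is
$$\operatorname{mst}_{S(\mathcal P)}\big(\{a_Z\}\cup\{a_P:P\in\mathcal P\}\big)+\big|S(\mathcal P)\setminus(N(Z)\cup B)\big|. \tag{2}$$
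Leaves have price zero. The price of a hierarchy is the sum of the prices of its nodes.

**Lemma 5.** A hierarchy on $C$ of price $\Psi$ can be converted in polynomial time into a phylogeny of excess at most $2r^2(\Psi+|B|)$.

*Proof.* Replace each internal node by its own copy of the spanning tree in (2), and each leaf by one vertex. Call these trees *gadgets*. For each child $P$ of $Z$, join the copies of $a_P$ in the two gadgets. We assign states separately for each character $c$.

The *hull* of a state is the subtree of the hierarchy spanned by the leaves with that state. Let $H(Z)$ be the set of states whose hulls contain $Z$. For an internal node with children $\mathcal P$, these are the states whose classes cross $\mathcal P$. So $|H(Z)|\ge2$ exactly when $c\in S(\mathcal P)$.

If the hulls are disjoint, extend them to a partition of the hierarchy into $r_c$ connected parts, and label the gadgets accordingly. Then $c$ changes $r_c-1$ times.

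Otherwise, label the gadget of $Z$ as follows.

- If $|H(Z)|\ge2$, each vertex receives the state of the terminal it copies.
- If $|H(Z)|=1$, all vertices receive the state in $H(Z)$.
- If $H(Z)$ is empty, all vertices receive a fixed default state.

The changes inside gadgets, summed over all characters, equal the sum of the first terms in (2).

Consider the edge joining the gadget of $Z$ to that of a child $P$. It has no change if $H(Z)=H(P)$. It also has no change if the class of $a_P$ is not contained in $P$, since both ends then receive the state of $a_P$. So a change requires that $P$ contain a whole class and that $H(Z)\ne H(P)$. The nodes containing a whole class lie on at most $r$ paths from the root. Each hull meets each path in an interval, so $H$ changes at most $2r$ times per path. Thus $c$ changes on at most $2r^2$ joining edges.

Finally, take a highest node $Z$ with $|H(Z)|\ge2$. Then $c\notin N(Z)$, since otherwise $Z$ would have a parent lying in two hulls. So $c$ belongs to $B$ or is counted by the second term of (2). Summing over characters proves the lemma. ∎

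### 3.3 Guesses and plans

Fix an admissible set $Z$. A *guess* consists of an admissible set $Z_0\subsetneq Z$ and $k$ distinct terminals of $L=Z\setminus Z_0$, called *samples*.

Let $\Gamma$ be the set of characters $c\notin B$ in which all but at most $r-1$ samples have the same state. Call this state $y_c$. It is unique because $k>2(r-1)$. Since $k>r(r-1)$, any $r$ or fewer characters of $\Gamma$ have a sample that agrees with $y$ on all of them.

**Lemma 6.** Let $\Delta\subseteq\Gamma$, and let $W$ be a $(\Delta,y)$-component of $L$ with $|W|\ge2$. Then for some $c\in\Delta$, no terminal of $W$ has state $y_c$.

*Proof.* A *block* of $c\in\Delta$ is the intersection of $L$ with a class of $c$ whose state is not $y_c$. Let $U\subseteq W$ be a largest set that is connected by links and is a union of blocks of one character. Such a set exists because $W$ contains a link. We show that $U=W$.

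Suppose not. The set $U$ consists of at most $r-1$ blocks of one character, and at most $r-2$ further links within $U$ connect them. One more link joins $U$ to some $t\in W\setminus U$. So $U\cup\{t\}$ is connected using a set $\Delta'\subseteq\Delta$ of at most $r$ characters.

The set $\Delta'$ is compatible. Take a phylogeny on which it is convex, and root it at a sample agreeing with $y$ on $\Delta'$. By Lemma 4, there is $c'\in\Delta'$ whose blocks cover $U\cup\{t\}$. The union of the blocks of $c'$ that meet $U\cup\{t\}$ is connected, lies in $W$, and is larger than $U$. This is a contradiction. ∎

We build a forest of *cells* $(W,\Delta)$, where $W$ is a $(\Delta,y)$-component of $L$. The roots are the cells with $\Delta=\Gamma$. Cells with $|W|=1$ are leaves. For every other cell, fix a character $c$ given by Lemma 6, called its *pivot*. Its children are the cells $(W',\Delta\setminus\{c\})$ with $W'\subseteq W$. There are at most $n(d+1)$ cells.

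A *plan* $\Pi$ visits every root cell and does one of two things at each visited cell $(W,\Delta)$:

- It *opens* the cell and visits all its children. This requires $|W|\ge2$ and has charge 1.
- It *closes* the cell and partitions $W$ into at most $r-1$ admissible *parts*. The charge is the number of characters $c\in\Delta\setminus N(Z)$ that have a class, with state other than $y_c$, meeting one of these parts without being contained in it.

The parts of a plan partition $L$. We write $P\in\Pi$ for a part and $\chi(\Pi)$ for the total charge.

### 3.4 The dynamic program

Process the admissible sets $Z$ by increasing size. For each $a\in Z$, store a hierarchy on $Z$ with root representative $a$. Let $E(Z,a)$ be its price, and put $E(Z)=\min_aE(Z,a)$. Singletons have price zero.

For $|Z|\ge2$, a *candidate* is a partition of $Z$ into at least two admissible sets, with a representative for each. Attaching the stored hierarchies of these sets below $Z$ gives a hierarchy on $Z$. We store the cheapest one arising from the following candidates.

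1. All partitions into at most $k$ admissible sets, with all choices of representatives.
2. For each guess, compute a plan $\Pi$ minimizing
$$\sum_{P\in\Pi}E(P)+\lambda\chi(\Pi). \tag{3}$$
Take the partition formed by $Z_0$ and the parts of $\Pi$. Give each part $P$ a representative attaining $E(P)$, and try every representative for $Z_0$.

A candidate of the first kind exists if $|Z|\le k$, and one of the second kind exists otherwise. The objective (3) is a sum over visited cells, so one bottom-up pass through the forest minimizes it. All enumerations have size $(n+2^rd)^{O(r^2)}$. The algorithm is therefore polynomial for fixed $r$.

The output is the phylogeny that Lemma 5 produces from a hierarchy of price $E(C)$. By Lemma 5 and (1), Theorem 2 follows once we show
$$E(C)=O(r^7 4^r)\,q. \tag{4}$$

## 4. Analysis

Root $T^*$ by subdividing an edge, giving the new vertex the label of one endpoint. Every internal vertex now has two children. For $Z\subseteq C$, let $u_Z$ be its lowest common ancestor and $y^Z$ the label of $u_Z$.

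We compare the algorithm with a *reference hierarchy*, constructed from the top down in Section 4.2. Each of its nodes $Z$ carries a set $F_Z\subseteq F$, with $F_C=F$. The construction maintains the following invariant.

> **(I)** If $P$ is a child of $Z$, then $F_P\subseteq F_Z$ and $P$ is an $(F_P,y^Z)$-component of $C$.

### 4.1 Consequences of the invariant

The first lemma uses (I) only between $Z$ and its parent, so it is available during the construction.

**Lemma 7.** Let $Z$ be a node with $|Z|\ge2$.

**(a)** If a class of $c\in F_Z$ meets both $Z$ and $C\setminus Z$, its state is $y^Z_c$. Hence $F_Z\cap N(Z)=\emptyset$, and $Z$ is a union of $(\Delta,y^Z)$-components of $C$ for every $\Delta\subseteq F_Z$.

**(b)** Each such component $P\subseteq Z$ is admissible and differs from $Z$. If $|P|\ge2$, then for some $c\in\Delta$ the state $y^Z_c$ occurs neither at nor below $u_P$.

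*Proof.* Part (a) is trivial for the root. If $Z$ has parent $Y$, the class has state $y^Y_c$ by (I). The vertex $u_Z$ lies between $u_Y$ and a terminal of this class, so it has the same state.

Part (b) is trivial for singletons. Otherwise Lemma 4 provides the character $c$. It follows that $u_P\ne u_Z$ and that $P$ is a union of classes of $c$. ∎

For an internal node $Z$, let $R_Z$ be the union of the paths in $T^*$ from $u_Z$ to the vertices $u_P$ of its children. These subtrees may overlap, but only boundedly.

**Lemma 8.** Every edge $e$ of $T^*$ belongs to at most $\kappa=r2^{r-1}$ of the subtrees $R_Z$.

*Proof.* Call $Z$ *marked* if $e\in R_Z$. A marked node has terminals on both sides of $e$, and it has a child lying entirely below $e$. We show that there are at most $2^{r-1}$ inclusion-minimal marked nodes, and that a chain of marked nodes has at most $r$ members.

*Minimal nodes.* If the root is minimal, it is the only marked node. Let $Z$ be any marked node other than the root. By (I), some link within $Z$ has its ends on opposite sides of $e$. The class $X$ that gives this link is contained in $Z$ and belongs to a convex character $c$.

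In the subtree below $e$, call a vertex an *exit* if its own subtree contains no terminal of $X$ but its parent's subtree does. The parent of an exit lies between two terminals of $X$, so it has the state of $X$. By convexity, terminals under different exits have different states in $c$. There are thus at most $r-1$ exits.

Walk down from the lower end of $e$, choosing children uniformly and independently. With probability at least $2^{-(r-1)}$, the walk avoids all exits and ends in $X\subseteq Z$. Minimal marked nodes are disjoint, so there are at most $2^{r-1}$ of them.

*Chains.* Let $Z_1\subsetneq\dots\subsetneq Z_m$ be marked, with $m\ge2$. Let $P_j$ be a child of $Z_j$ lying below $e$, and let $Y$ be the parent of $Z_1$. By Lemma 7(b), some $c\in F_{Z_1}$ has different states at $u_Y$ and $u_{Z_1}$. For $j\ge2$, every path from $u_{Z_j}$ to a terminal below $e$ contains both these vertices. So no terminal below $e$ has state $y^{Z_j}_c$.

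For $i<j$, let $Q$ be the child of $Z_j$ containing $Z_i$. Then $c\in F_Q$ and $P_i\subseteq Q$. Also $Q\ne P_j$, because $Q$ is not entirely below $e$. If $P_i$ and $P_j$ shared a state of $c$, an $(F_Q,y^{Z_j})$-link would leave $Q$, contrary to (I). So $P_1,\dots,P_m$ use disjoint sets of states, and $m\le r$. ∎

### 4.2 Constructing the reference hierarchy

Suppose $Z$ and $F_Z$ have been defined. We use the following notation.

- $\ell_Z(e)$ is the number of characters outside $F_Z$ that change on the edge $e$ of $T^*$.
- $a_Z$ is a terminal of $Z$ nearest to $u_Z$ in the lengths $\ell_Z$, and $g(Z)$ is its distance from $u_Z$.
- For $P\subseteq Z$, the height $h_Z(P)$ is the largest $\ell_Z$-distance from $u_P$ to a terminal of $P$. It is monotone under inclusion.

Assume $|Z|\ge2$. Let $\mathcal P_0$ be the partition of $Z$ into $(F_Z,y^Z)$-components, and let $Z_0\in\mathcal P_0$ maximize $h_Z$. For any refinement $\mathcal P$ of $\mathcal P_0$ that has $Z_0$ as a member, let $R(\mathcal P)$ be the union of the paths from $u_Z$ to the vertices $u_P$, $P\in\mathcal P$. Put
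$$\mu(\mathcal P)=\ell_Z(R(\mathcal P))+\sum_{P\in\mathcal P\setminus\{Z_0\}}h_Z(P).$$
The definition immediately gives the following bound.

> **(S)** If $A\subseteq Z\setminus Z_0$ has at most $i$ terminals in each member of $\mathcal P$, where $i\ge1$, then $A\cup\{u_Z,u_{Z_0}\}$ spans a subtree of $T^*$ of $\ell_Z$-length at most $i\,\mu(\mathcal P)$.

**Small case: $|\mathcal P_0|\le k$.** The children of $Z$ are the sets $P\in\mathcal P_0$, with $F_P=F_Z$.

**Large case: $|\mathcal P_0|>k$.** Choose samples from $k$ different members of $\mathcal P_0\setminus\{Z_0\}$. Together with $Z_0$ they form a guess, with associated $L$, $\Gamma$ and $y$. For $c\in F_Z$, each state other than $y^Z_c$ occurs in at most one sample. So $F_Z\subseteq\Gamma$, and $y$ agrees with $y^Z$ on $F_Z$.

Let $\Pi$ be the plan that the algorithm computes for this guess. Define two comparison plans.

- $\Pi_1$ opens a visited cell exactly when it has a pivot outside $F_Z$.
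- $\Pi_2$ opens a visited cell exactly when it has a pivot outside $F_Z$ or is opened by $\Pi$.

Both plans divide a closed cell $(W,\Delta)$ into $(F_Z\cap\Delta,y^Z)$-components of $C$.

These are valid plans. An $(F_Z\cap\Delta,y^Z)$-link cannot leave $L$, so it cannot leave $W$. Thus $W$ is a union of such components, and they are admissible by Lemma 7. If $|W|\ge2$, the pivot belongs to $F_Z\cap\Delta$, so there are at most $r-1$ components.

Let $\mathcal P_j$ consist of $Z_0$ and the parts of $\Pi_j$. Both $\mathcal P_1$ and $\mathcal P_2$ refine $\mathcal P_0$. Write $\mu_2=\mu(\mathcal P_2)$, and choose
$$j=\begin{cases}1&\text{if }\mu_2\le\beta\chi(\Pi),\\ 2&\text{otherwise.}\end{cases}$$
The children of $Z$ are the members of $\mathcal P_j$. Put $F_{Z_0}=F_Z$, and put $F_P=F_Z\cap\Delta$ for a part $P$ of a closed cell $(W,\Delta)$. Invariant (I) holds.

In both cases, if $\mathcal P$ is the chosen set of children, define
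$$\mu(Z)=\mu(\mathcal P),\qquad f(Z)=|S(\mathcal P)\setminus N(Z)|.$$

In the large case, the choice of $j$ ensures that
$$\mu_2\le\mu(Z)+\beta\chi(\Pi), \tag{5}$$
and that
$$\Pi_j\text{ opens at most }\mu(Z)/\beta\text{ cells with pivot in }F_Z. \tag{6}$$
For (6), note that $\Pi_1$ opens no such cell and $\Pi_2$ opens at most $\chi(\Pi)$.

Inequality (5) will pay for the spanning tree cost that the objective (3) ignores. Statement (6) limits the loss of characters from $F$.

### 4.3 One step of the recursion

**Lemma 9.** For every internal node $Z$ of the reference hierarchy, with children $\mathcal P$,
$$E(Z,a_Z)\le\sum_{P\in\mathcal P}E(P,a_P)+3r\lambda\big(\mu(Z)+f(Z)\big)+2g(Z)+2g(Z_0).$$

*Proof.* Write $G=2g(Z)+2g(Z_0)$, and note that $\ell_{Z_0}=\ell_Z$. Suppose a set $A$ of terminals spans a subtree of $T^*$ of $\ell_Z$-length at most $\ell$. Each character of $F_Z$ changes at most $r-1$ times in $T^*$, so doubling the subtree and shortcutting gives
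$$\operatorname{mst}_S(A)\le2\ell+2(r-1)|S\cap F_Z|. \tag{7}$$

In the small case, $\mathcal P_0$ with the representatives $a_P$ is a candidate, and $S(\mathcal P_0)\cap F_Z=\emptyset$. By (S) and (7), its root has price at most $2\mu(Z)+G+f(Z)$. This suffices.

Now consider the large case. For $c\in\Gamma$, the class of state $y_c$ contains at least two samples, so it crosses $\mathcal P_j$. Consequently:

> **(X)** If $c\in\Gamma\setminus N(Z)$ has a class with state other than $y_c$ that crosses $\mathcal P_j$, then $c$ is counted by $f(Z)$.

*Step 1: the charge of $\Pi_j$.* Suppose $c$ is charged at a closed cell $(W,\Delta)$ because of a class $X$. By (X), $c$ is counted by $f(Z)$. Since $c\in\Delta$, we have $X\cap L\subseteq W$. Closed cells are disjoint, so $c$ is charged at most $r-1$ times. The closed cells therefore contribute at most $(r-1)f(Z)$.

By (6), opened cells with pivot in $F_Z$ contribute at most $\mu(Z)$.

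For the other opened cells, let $A$ consist of the samples and one terminal from each part of $\Pi_j$. The pivot $c$ of an opened cell is nonconstant on $A$: the cell contains a part, which avoids $y_c$, while some sample has state $y_c$. By (S), there are at most $2\mu(Z)$ such characters outside $F_Z$.

Each character $c$ is the pivot of at most $r-1$ cells. Indeed, these cells are incomparable in the forest, hence disjoint. Each contains a nonempty set $X\cap L$, where $X$ is a class of $c$ with state other than $y_c$.

Adding the three contributions gives
$$\chi(\Pi_j)\le2r\big(\mu(Z)+f(Z)\big). \tag{8}$$

*Step 2: the root price of the algorithm's candidate.* Consider the candidate obtained from $\Pi$, with representative $a_{Z_0}$ for $Z_0$ and root representative $a_Z$. Let $\mathcal Q$ be its partition and $S=S(\mathcal Q)$. Every $c\in S\setminus(N(Z)\cup B)$ is of at least one of the following kinds.

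1. *The character $c$ is not in $\Gamma$.* Then $c\notin F_Z$, and $c$ is nonconstant on the samples. By (S), there are at most $\mu_2$ such characters.

2. *We have $c\in\Gamma$, and a class with state other than $y_c$ crosses $\mathcal Q$ and misses $L$.* This class meets both $Z_0$ and $C\setminus Z$, so it also crosses $\mathcal P_j$. By (X), there are at most $f(Z)$ such characters. By Lemma 7(a), none lies in $F_Z$.

3. *We have $c\in\Gamma$, and a class with state other than $y_c$ crosses $\mathcal Q$ and meets $L$.* This class meets a part of a closed cell $(W,\Delta)$ of $\Pi$ without being contained in it. If $c\in\Delta$, then $c$ is charged at that cell. Otherwise $c$ is the pivot of an opened ancestor. So there are at most $\chi(\Pi)$ such characters.

Since $F_Z$ is disjoint from $N(Z)\cup B$, we obtain
$$|S\setminus(N(Z)\cup B)|\le\mu_2+f(Z)+\chi(\Pi),\qquad |S\cap F_Z|\le\chi(\Pi).$$

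Each part of $\Pi_2$ lies within a closed cell of $\Pi$. It therefore contains at most $r-1$ representatives of parts of $\Pi$. By (S), these representatives together with $a_Z$ and $a_{Z_0}$ span a subtree of $\ell_Z$-length at most $(r-1)\mu_2+G/2$. By (7) and then (5), the root price is at most
$$2r\big(\mu_2+\chi(\Pi)\big)+f(Z)+G\le\lambda\chi(\Pi)+2r\mu(Z)+f(Z)+G.$$

*Step 3: comparison.* Step 2 gives
$$E(Z,a_Z)\le E(Z_0,a_{Z_0})+\Big[\sum_{P\in\Pi}E(P)+\lambda\chi(\Pi)\Big]+2r\mu(Z)+f(Z)+G.$$
The plan $\Pi$ minimizes the bracket, so we may replace it by $\Pi_j$. Using (8), $E(P)\le E(P,a_P)$ and $\lambda\ge2$ completes the proof. ∎

### 4.4 Summing over the hierarchy

Let $M=\sum_Z\mu(Z)$, where sums over $Z$ run over the internal nodes of the reference hierarchy. Let $D$ be the set of characters of $F$ that are missing from the set $F_P$ of at least one node $P$. A character is lost only by being the pivot of an opened cell. So (6) gives
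$$|D|\le M/\beta. \tag{9}$$

Every child $P$ of $Z$ satisfies $h_Z(P)\le h_Z(Z_0)$. Hence $h_Z(Z)\le\ell_Z(R_Z)+h_Z(Z_0)$. Also $h_Z(P)\le h_P(P)$, because $F_P\subseteq F_Z$. Therefore
$$\mu(Z)\le2\ell_Z(R_Z)+\sum_{P\text{ child of }Z}h_P(P)-h_Z(Z).$$
The height terms telescope, and leaves have height zero.

Each $\ell_Z$ counts only characters outside $F$ or in $D$. These change at most $x+r|D|$ times in $T^*$. By Lemma 8, (9) and $\beta=4\kappa r$,
$$M\le2\sum_Z\ell_Z(R_Z)\le2\kappa(x+r|D|)\le2\kappa x+M/2.$$
With (1) and (9), this yields
$$M\le r^3 2^{r+1}q,\qquad |D|\le rq.$$

Next we bound $\sum_Z f(Z)$. By (I), a character in $F\setminus D$ has at most one crossing class at each node, so it is never counted. At most $2rq$ characters remain. If $c$ is counted by $f(Z)$, one of its crossing classes is contained in $Z$, and $Z$ is the smallest node containing that class. So each character is counted at most $r$ times, and
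$$\sum_Z f(Z)\le2r^2q.$$

Finally, $g(Z)\le\mu(Z)$ for internal nodes, since $Z$ has a child other than $Z_0$, and $g=0$ at leaves. Each node serves as $Z_0$ at most once. Summing Lemma 9 over the hierarchy gives
$$E(C)\le3r\lambda\Big(M+\sum_Z f(Z)\Big)+4M=O(r^7 4^r)\,q.$$
This proves (4), and with it Theorem 2. ∎
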